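# Analyticity and sharp universal smoothing for Xiang's model of epitaxial growth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fonseca, Leoni and Lu proved that Xiang's model for vicinal surfaces has weak solutions that are Lipschitz in time, for well-prepared data. We treat every monotone initial height, with jumps and flat terraces allowed, and every strength of the elastic interaction. We prove that the solution is real analytic in space and time for $t>0$ and converges to a single equilibrium. For $0<t\le1$, with $C$ independent of the datum,
$$\|u_t\|_{L^2}\le Ct^{-7/10},\qquad |(\log h_x)_x|\le Ct^{-3/5},\qquad e^{-Ct^{-3/5}}\le h_x\le Ct^{-1/5}.$$
All these exponents are optimal. The main new tool is an approximate maximum principle for an averaged gradient of this fourth-order equation.

## 1. Introduction

Let $\mathbb T=\mathbb R/2\pi\mathbb Z$, $a>0$ and $\kappa\ge0$, and let $H$ be the Hilbert transform. We study
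$$u_t=-\big[\kappa H(u_x)+f(u_{xx}+a)\big]_{xx},\qquad f(r)=\log r+\tfrac12r^2. \tag{1.1}$$
The height $h=u_x+ax$ has slope $\rho=u_{xx}+a$ and solves Xiang's equation [X],
$$h_t=-\big[\kappa H(h_x)+(h_x^{-1}+h_x)h_{xx}\big]_{xx}.$$
Any period and any positive material constants reduce to this form by scaling, with $\kappa$ proportional to the period. The energy is convex if $\kappa\le2$. The planar surface $u=0$ is linearly unstable if $\kappa>a+1/a$, which is the step-bunching regime.

We write $\|\cdot\|$ for the $L^2(\mathbb T)$ norm. A subscript $0$ on a function space means zero average. Put
$$\mathcal K=\{u\in L^2_0:\ u_{xx}+a\ge0\text{ as a distribution}\},\qquad \mathcal R=\{u\in H^4_0:\ \min(u_{xx}+a)>0\}.$$
Thus $\mathcal K$ describes all monotone heights of mean slope $a$: the slope is an arbitrary nonnegative measure of mass $2\pi a$.

### Previous results

* Dal Maso, Fonseca and Leoni [DFL] constructed solutions of a variational inequality for $\kappa=1$.
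* Fonseca, Leoni and Lu [FLL, Theorem 1] obtained, for $\kappa=1$, a distributional solution with $u\in L^\infty_tW^{2,3}_x$ and $u_t\in L^\infty_tL^2_x$. Their hypothesis amounts to $u^0\in\mathcal R$ (see Remark 3).
* Gao, Liu and Lu [GLL] obtained smooth solutions locally in time for smooth, strictly monotone data.
* The strongest earlier result known to me is due to Gao, Lu and Wang [GLW]. Their constants correspond to the convex case $\kappa=1/\sqrt3$. For $u^0\in\mathcal K$ they solve an evolution variational inequality. For $u^0\in\mathcal R$ they obtain a global strong solution with $u\in L^\infty_tH^4_x$, a lower bound $\rho\ge c(u^0)>0$, and exponential decay to $0$.
* In the step-bunching regime, Luo, Xiang and Yip [LXY] studied minimizers of the energy.

### The result

A *weak solution* is a function $u\in C([0,\infty);L^2_0)\cap W^{1,1}_{\rm loc}((0,\infty);L^2_0)$ with the following property. For a.e. $t$, the slope $\rho(t)$ is an a.e. positive function, $f(\rho(t))\in L^1$, and (1.1) holds in $\mathcal D'(\mathbb T)$. The initial value of a weak solution necessarily lies in the closed set $\mathcal K$.

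**Theorem 1.** *Let $a>0$, $\kappa\ge0$, $u^0\in\mathcal K$ and $\rho^0=u^0_{xx}+a$.*

**(a) Analyticity.** *There is exactly one weak solution with $u(0)=u^0$. It is real analytic on $(0,\infty)\times\mathbb T$, and $\rho>0$ there.*

**(b) Universal bounds.** *There is $C=C(a,\kappa)$, independent of $u^0$, such that for all $t>0$, with $\tau=\min(t,1)$,*
$$\|u_t(t)\|\le C\tau^{-7/10}, \tag{1.2}$$
$$\|(\rho^{-1}+\rho)\rho_x(t)\|_\infty\le C\tau^{-3/5}, \tag{1.3}$$
$$\exp(-C\tau^{-3/5})\le\rho(t,x)\le C\tau^{-1/5}. \tag{1.4}$$
*Moreover $\|u(t)-u(s)\|\le C|t-s|^{3/10}$ for all $s,t\ge0$.*

**(c) Every exponent in (b) is optimal.** *If $\rho^0$ has an atom, there is $c>0$ such that for all small $t>0$,*
$$\|u(t)-u^0\|\ge ct^{3/10},\quad \|u_t(t)\|\ge ct^{-7/10},\quad \max\rho(t)\ge ct^{-1/5},\quad \|(\rho^{-1}+\rho)\rho_x(t)\|_\infty\ge ct^{-3/5}.$$
*If $\rho^0=2\pi a\delta_0$, then also $\min\rho(t_n)\le\exp(-ct_n^{-3/5})$ along a sequence $t_n\downarrow0$.*

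**(d) Lipschitz regularity.** *The map $u:[0,\infty)\to L^2$ is Lipschitz if and only if $u^0\in\mathcal R$.*

**(e) Convergence.** *As $t\to\infty$, $u(t)$ converges in $C^3(\mathbb T)$ to a stationary solution $u_\infty$. If $\kappa>a+1/a$, there are arbitrarily small smooth data for which $u_\infty\ne0$.*

Compared with [FLL] and [GLW], the equation is solved classically for all data in $\mathcal K$, and Lipschitz regularity in time becomes analyticity. Strict monotonicity is produced instantly instead of being assumed. The bounds are sharp and independent of the datum, and the nonconvex regime is included.

The gradient-flow formulation, and the use of an $H^2$ bound on $f(\rho)$ to obtain positivity, come from [GLL, GLW]. For analyticity we use the parameter trick of Angenent [A] and Escher–Simonett [ES]. For convergence we use Simon's method [S].

The main difficulty is (1.3), a differential Harnack inequality that implies the lower bound in (1.4). The energy estimates and the Sobolev embedding give it only with exponent $7/10$. Section 5 reaches $3/5$ by a new argument.

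Below, $C$ depends only on $a$ and $\kappa$, except in Section 3.

## 2. The gradient flow

Let $\Lambda=H\partial_x$, the Fourier multiplier $|k|$. To a profile $u$ we associate
$$\rho=u_{xx}+a,\qquad w=f(\rho),\qquad V=\kappa\Lambda u,\qquad \mu=w+V.$$
Then (1.1) reads $u_t=-\mu_{xx}$, and so
$$\rho_t=-\mu_{xxxx}=-f(\rho)_{xxxx}+\kappa\Lambda^3\rho.$$
We have $f'(r)=r+1/r\ge2$, and $g=f^{-1}:\mathbb R\to(0,\infty)$ is smooth. With $\omega=\kappa^4$ we have $\kappa|k|^3\le k^4+\omega$. Hence
$$\kappa\|\Lambda^{3/2}z\|^2\le\|z_{xx}\|^2+\omega\|z\|^2. \tag{2.1}$$

Let $\Phi(r)=r\log r-r+r^3/6$, so that $\Phi'=f$. Define
$$E(u)=\int_{\mathbb T}\Phi(\rho)\,dx-\frac\kappa2\|\Lambda^{3/2}u\|^2\qquad\text{for }u\in\mathcal K\cap W^{2,3},$$
and $E=+\infty$ elsewhere in $L^2_0$.

Since $\|\Lambda^{3/2}u\|\le\|\rho\|$, we have $E\ge\frac1{12}\int\rho^3-C$. Sublevel sets are therefore bounded in $W^{2,3}$, which embeds compactly in $H^{3/2}$. It follows that $E$ is lower semicontinuous. By (2.1) and $\Phi''\ge2$, the functional $E+\frac\omega2\|\cdot\|^2$ is convex. By mollification, the closure of its domain is $\mathcal K$.

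For $\xi\in L^2_0$, write $\xi\in\partial E(u)$ if $E(u)<\infty$ and
$$E(v)\ge E(u)+\langle\xi,v-u\rangle-\tfrac\omega2\|v-u\|^2\qquad\text{for all }v\in L^2_0. \tag{2.2}$$
The theory of semiconvex gradient flows ([B, Chapter III], [AGS, Theorems 2.4.15 and 4.0.4]) gives the following.

**(GF)** For each $u^0\in\mathcal K$ there is a unique $u\in C([0,\infty);L^2_0)\cap W^{1,1}_{\rm loc}((0,\infty);L^2_0)$ with $u(0)=u^0$ and $-u_t\in\partial E(u)$ a.e. It is locally Lipschitz on $(0,\infty)$, and on $[0,\infty)$ if $\partial E(u^0)\ne\emptyset$. For $0<s<t$ it satisfies $E(u(s))-E(u(t))=\int_s^t\|u_t\|^2$.

We will use this bootstrap:
$$\rho\in L^2,\quad \rho>0\text{ a.e.},\quad \mu\in H^2\quad\Longrightarrow\quad u\in\mathcal R. \tag{2.3}$$
Indeed $V\in H^1$, so $\rho=g(\mu-V)$ lies in $H^1$ and has a positive minimum. Then $V\in H^2$, and hence $\rho\in H^2$.

**Lemma 2.** *For $u\in\mathcal K\cap W^{2,3}$ and $\xi\in L^2_0$, the following are equivalent.*

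1. *$\xi\in\partial E(u)$.*
2. *For all $v\in\mathcal K\cap W^{2,3}$,*
$$\int[\Phi(v_{xx}+a)-\Phi(\rho)]\ge\langle\xi,v-u\rangle+\kappa\langle\Lambda^{3/2}u,\Lambda^{3/2}(v-u)\rangle.$$
3. *$u\in\mathcal R$ and $\xi=\mu_{xx}$.*

*In this case*
$$\|\rho_x\|^2\le\|w_{xx}\|\,\|\rho\|,\qquad \|w_{xx}\|\le2\|\mu_{xx}\|+\kappa^2\|\rho\|. \tag{2.4}$$

*Proof.* (1)⇒(2). Apply (2.2) at $u+\theta(v-u)$, use the convexity of $\Phi$, divide by $\theta$, and let $\theta\downarrow0$.

(2)⇒(3). Choose $\eta\in H^2$ with $\eta_{xx}=\xi$, and put $G=\eta-V\in H^1$. Statement (2) says that $\rho$ minimizes $\int(\Phi(\tilde\rho)-G\tilde\rho)$ among nonnegative $\tilde\rho\in L^3$ of mass $2\pi a$. Choose $c\in\mathbb R$ with $\int g(G+c)=2\pi a$. At each point, $g(G+c)$ is the unique minimizer of $r\mapsto\Phi(r)-(G+c)r$ on $[0,\infty)$. Hence $\rho=g(G+c)$, that is, $\mu=\eta+c$. Now apply (2.3).

(3)⇒(1). With $z=v-u$, the bound $\Phi''\ge2$ gives
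$$E(v)-E(u)\ge\langle\mu_{xx},z\rangle+\|z_{xx}\|^2-\tfrac\kappa2\|\Lambda^{3/2}z\|^2.$$
Then (2.1) yields (2.2).

Finally, $2\|\rho_x\|^2\le\int w_x\rho_x=-\int w_{xx}\rho$ and $\|V_{xx}\|=\kappa\|\rho_x\|$. These facts and Young's inequality give (2.4). ∎

By Lemma 2, the flow in (GF) is a weak solution. Conversely, a weak solution has $\rho\in L^2$ and $\mu_{xx}=-u_t\in L^2$ for a.e. $t$. By (2.3) and Lemma 2 it is the flow in (GF). This proves existence and uniqueness in (a).

**Proof of (d).** If $u^0\in\mathcal R$, then $u$ is Lipschitz on $[0,1]$ by (GF). The bound (1.2), proved in Section 4, covers $[1,\infty)$.

Conversely, suppose $u$ is Lipschitz. Choose $t_n\downarrow0$ such that $-u_t(t_n)\in\partial E(u(t_n))$ converges weakly to some $\xi$. Passing to the limit in (2.2) gives $\xi\in\partial E(u^0)$. By Lemma 2, $u^0\in\mathcal R$. ∎

**Remark 3.** The solution in [FLL] satisfies statement (2) of Lemma 2 with $\xi=-u_t$, so it coincides with ours. The hypothesis of [FLL], read with $v-u^0$ in place of $v$ in its two linear terms, is statement (2) for $u^0$. As printed, it forces $u^0=0$, by the choice $v=0$ and Jensen's inequality.

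The arXiv version of [GLW] states that $u_t\in L^\infty(0,\infty;L^2)$ for all data of finite energy. By (d), for such data this holds in general only away from $t=0$.

## 3. Analyticity

We use Moser's inequalities [T, Chapter 13, §3]. For integers $k\ge1$ and smooth $\phi$,
$$\|bz\|_{H^k}\le C(\|b\|_\infty\|z\|_{H^k}+\|b\|_{H^k}\|z\|_\infty),\qquad \|\phi(z)\|_{H^k}\le C_{\phi,\|z\|_\infty}(1+\|z\|_{H^k}),$$
$$\|(bz)_{xxxx}-bz_{xxxx}\|\le C(\|b_x\|_\infty\|z\|_{H^3}+\|b\|_{H^4}\|z\|_\infty).$$

**Initial regularity.** Work on a compact time interval in $(0,\infty)$. There $\|\rho\|$ and $\|\mu_{xx}\|=\|u_t\|$ are essentially bounded. Since $w$ takes the value $f(a)$ somewhere, (2.4) bounds $w$ in $H^2$. So $\rho=g(w)$ is bounded in $H^2$ and bounded away from $0$.

By $f'\ge2$ and (2.1), the difference quotients $z=(u(\cdot+\delta)-u)/\delta$ satisfy
$$\tfrac12\tfrac d{dt}\|z\|^2+\|z_{xx}\|^2\le\omega\|z\|^2.$$
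Hence $\rho_t\in L^2_tL^2_x$, and so $\mu\in L^2_tH^4_x$. Since $V\in L^\infty_tH^3_x$, we get $\rho=g(\mu-V)\in L^2_tH^3_x$. Then $V\in L^2_tH^4_x$, and finally $\rho\in L^2_tH^4_x$.

**The parameter trick.** Fix $T>0$ and let
$$\mathbb E=H^1(0,T;L^2)\cap L^2(0,T;H^4)\subset C([0,T];H^2).$$
By Moser's inequalities, multiplication is continuous on $\mathbb E$. Also $\log z,\,1/z\in\mathbb E$ whenever $z\in\mathbb E$ and $\min z>0$. Expanding $\log(1+\zeta/z)$ in a power series shows that $z\mapsto f(z)$ is analytic on this open subset of $\mathbb E$. Therefore
$$\mathcal F(z,\lambda,\nu)=\Big(z_s-\nu z_x+\lambda\big[f(z)_{xxxx}-\kappa\Lambda^3z\big],\ z(0)-\rho(T)\Big)$$
is analytic with values in $L^2(0,T;L^2)\times H^2$.

The functions $z_{\lambda,\nu}(s,x)=\rho(T+\lambda s,x+\nu s)$ satisfy $\mathcal F(z_{\lambda,\nu},\lambda,\nu)=0$. They depend continuously on $(\lambda,\nu)$ in $\mathbb E$ near $(1,0)$, because dilations and shears act strongly continuously on $L^2$.

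The $z$-derivative of $\mathcal F$ at $(z_{1,0},1,0)$ is $\zeta\mapsto(L\zeta,\zeta(0))$, where
$$L\zeta=\zeta_s+(b\zeta)_{xxxx}-\kappa\Lambda^3\zeta,\qquad b=f'(z_{1,0})\in\mathbb E,\quad b\ge2.$$
Multiply by $\zeta+\zeta_{xxxx}$, use the commutator inequality, and interpolate $H^3$ between $H^2$ and $H^4$. This gives
$$\tfrac d{ds}\big(\|\zeta\|^2+\|\zeta_{xx}\|^2\big)+\|\zeta_{xxxx}\|^2\le C(1+\|b\|_{H^4}^2)\|\zeta\|_{H^2}^2+C\|L\zeta\|^2.$$
Gronwall's lemma and the equation for $\zeta_s$ yield
$$\|\zeta\|_{\mathbb E}\le C(\|L\zeta\|_{L^2L^2}+\|\zeta(0)\|_{H^2}).$$
The same bound holds uniformly along the segment from $L$ to $\partial_s+2\partial_x^4$. The initial value problem for the latter operator is solved by Fourier series. By the method of continuity, $\zeta\mapsto(L\zeta,\zeta(0))$ is an isomorphism.

By the analytic implicit function theorem, $(\lambda,\nu)\mapsto z_{\lambda,\nu}\in\mathbb E$ is analytic near $(1,0)$. Evaluate at $s=T$, subtract $a$, and invert $\partial_x^2$ on functions of zero average. For each $x$, the function $(\lambda,\nu)\mapsto u(T+\lambda T,x+\nu T)$ is then analytic near $(1,0)$. Since $T$ and $x$ are arbitrary, (a) is proved. ∎

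## 4. Energy estimates

For $t>1$ we can restart the flow from $u(t-1)\in\mathcal K$. It therefore suffices to prove (1.2)–(1.4) for $t\le1$. Define
$$J(t)=\int f'(\rho)\rho_t^2\,dx.$$
Differentiating the equation in time, and using (2.1) and $J\ge2\|\rho_t\|^2$, we obtain
$$\tfrac d{dt}\|u_t\|^2=-2J+2\kappa\|\Lambda^{3/2}u_t\|^2\le-J+2\omega\|u_t\|^2. \tag{4.1}$$
In particular, $e^{-\omega t}\|u_t\|$ is nonincreasing.

**Lemma 4.** *For $0<t\le1$,*
$$\|u_t\|+\|w_{xx}\|\le Ct^{-7/10},\qquad \int_{t/2}^tJ\le Ct^{-7/5},\qquad w\le Ct^{-2/5},\qquad \rho\le Ct^{-1/5},$$
$$\|V\|_\infty\le C\log(2/t),\qquad \|V_x\|_\infty\le Ct^{-1/4}.$$

*Proof.* A nonnegative measure of mass $2\pi a$ has Fourier coefficients bounded by $a$. Hence $|\widehat{u^0}(k)|\le a/k^2$. For $0<\ell\le1$ put $v=e^{\ell^2\partial_x^2}u^0$. Then
$$\|v-u^0\|^2\le C\sum_{k\ne0}k^{-4}\min(1,\ell^4k^4)\le C\ell^3.$$
The function $v_{xx}+a$ has mass $2\pi a$ and takes values in $[0,C/\ell]$. So $\bar E:=E-\inf E$ satisfies $\bar E(v)\le C\ell^{-2}$. By (2.2),
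$$\tfrac12\tfrac d{dt}\big(e^{-\omega t}\|u-v\|^2\big)+e^{-\omega t}\bar E(u)\le\bar E(v).$$
The energy is nonincreasing, so integration gives $t\bar E(u(t))\le C(\ell^3+t\ell^{-2})$. The choice $\ell=t^{1/5}$ yields $\bar E(u(t))\le Ct^{-2/5}$.

By (4.1) and the energy identity,
$$t\|u_t(t)\|^2\le C\int_{t/2}^t\|u_t\|^2\le C\bar E(u(t/2))\le Ct^{-2/5}.$$
This bounds $u_t$, and integrating (4.1) bounds $\int J$. The energy bound also gives $\|\rho\|\le Ct^{-2/15}$. Thus (2.4) bounds $w_{xx}$.

Suppose $W=\max w=w(x_*)$ is positive. Since $w_x(x_*)=0$,
$$w(x)\ge W-Ct^{-7/10}|x-x_*|^{3/2}.$$
So $w\ge W/2$ on an arc of length at least $C^{-1}\min(1,W^{2/3}t^{7/15})$. On this arc $\rho\ge\sqrt{W/2}$, because $f(r)\le r^2$. Since the mass is $2\pi a$,
$$W^{1/2}\min(1,W^{2/3}t^{7/15})\le C.$$
Hence $W\le Ct^{-2/5}$, and therefore $\rho\le Ct^{-1/5}$.

It follows that $\|\rho\|\le Ct^{-1/10}$ and, by (2.4), that $\|\rho_x\|\le Ct^{-2/5}$. Since $V_x=\kappa H\rho$,
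$$\|V_x\|_\infty^2\le2\kappa^2\|\rho\|\,\|\rho_x\|\le Ct^{-1/2}.$$
Finally, split the sum in $\|V\|_\infty\le\kappa\sum_{k\ne0}|\hat\rho(k)|/|k|$ at $|k|=1/t$. This gives $\|V\|_\infty\le C\log(2/t)+Ct^{1/2}\|\rho\|$. ∎

Lemma 4 proves (1.2) and the upper bound in (1.4). The Hölder bound in (b) follows by integrating (1.2) when $|t-s|\le1$. For $|t-s|>1$ it holds because $\mathcal K$ is bounded in $L^2$.

## 5. The sharp gradient estimate

The idea is as follows. The gradient $\mu_x$ can greatly exceed $t^{-3/5}$ only on the side of a deep valley of $\mu$, where $\rho$ is exponentially small. Further down the valley, $\mu$ is almost a cubic, with an error controlled by $J$. A cubic valley whose steepest slope is at its entrance is convex there. This supplies a favourable sign.

To exploit this sign, we average $\mu_x$ against a kernel $\Psi''$. The kernel is chosen so that the other leading term in the time derivative vanishes at a spatial maximum.

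### 5.1. Two lemmas

**Lemma 5.** *There are a smooth function $\Psi:\mathbb R\to\mathbb R$ and $c_*\in\mathbb R$ such that*
$$\Psi'''=-e^{-y}\Psi$$
*and, for $0\le n\le3$,*
$$|\Psi^{(n)}(y)|\le Ce^{2y}\quad(y\le0),\qquad \big|\partial_y^n(\Psi(y)-y-c_*)\big|\le Ce^{-9y/10}\quad(y\ge0).$$
*In particular, $\int_{\mathbb R}\Psi''=1$.*

*Proof.* Let $\gamma(z)=\Gamma(z)^2/\Gamma(1-z)$, and define
$$\Psi(y)=\frac1{2\pi i}\int_{\operatorname{Re}z=2}\gamma(z)e^{zy}\,dz.$$
By Stirling's formula, $|\gamma(z)|$ decays in vertical strips like $e^{-\pi|\operatorname{Im}z|/2}$ times a power of $|\operatorname{Im}z|$. So $\Psi$ is smooth and satisfies the bounds for $y\le0$. It is real because $\gamma(\bar z)=\overline{\gamma(z)}$.

The only pole of $\gamma$ in $\operatorname{Re}z>-1$ is at $0$, where $\gamma(z)=z^{-2}+O(z^{-1})$. The identity $\gamma(z+1)=-z^3\gamma(z)$ and a shift of the contour give the differential equation. Moving the contour to $\operatorname{Re}z=-9/10$ produces the residue $y+c_*$ and the bounds for $y\ge0$. ∎

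**Lemma 6.** *Let $m\in C^4([0,R])$ with $m(0)=m(R)$. Put $p=m'(0)$, $q=m'(R)$ and $Q=\int_0^R|m''''|$. Then, with absolute constants,*
$$Rm''(0)=-4p-2q+O(R^2Q),\qquad R^2m'''(0)=6p+6q+O(R^2Q),$$
*and $\max|m'|\le C(|p|+|q|+R^2Q)$.*

*Proof.* Put $\alpha=Rm''(0)$ and $\beta=R^2m'''(0)$. Taylor's formula for $m(R)$ and $m'(R)$ gives
$$p+\alpha/2+\beta/6=O(R^2Q),\qquad p+\alpha+\beta/2=q+O(R^2Q).$$
Solving this system gives the two identities. Taylor's formula for $m'$ then gives the last bound. ∎

### 5.2. The estimate

**Proposition 7.** *For $0<\tau\le1$, $\|\mu_x(\tau)\|_\infty\le C\tau^{-3/5}$.*

*Proof.* By Lemma 4 we can fix $C_0\ge1$ with the following property. Put $D=C_0\tau^{-7/10}$ and $M=C_0\tau^{-2/5}$. Then, on the time interval $[\tau/2,\tau]$,
$$\|\mu_{xx}\|\le D,\quad \mu\le M,\quad \int_{\tau/2}^\tau J\le D^2,\quad \|V\|_\infty\le C_0\log(2/\tau),\quad \|V_x\|_\infty\le C_0\tau^{-1/4}. \tag{5.1}$$
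Set
$$\sigma=A\tau^{-3/5},\qquad \varepsilon=\tau^{1/5},\qquad Y=\tau^{-1/10},$$
where $A=A(a,\kappa)\ge4C_0$ will be chosen in Step 3. Note that
$$D\sigma^{-3/2}\le\varepsilon,\qquad \|V_x\|_\infty/\sigma\le\varepsilon,\qquad 1/\sigma\le\varepsilon.$$

**Convention.** We assume throughout that $\tau\le\tau_0(A,a,\kappa)$ is sufficiently small. The constants $C,C_1,C_2$ are independent of both $A$ and $\tau$. Once $A$ is fixed, the range $\tau_0\le\tau\le1$ follows from $\|\mu_x\|_\infty\le CD$.

**Step 1. Large gradients occur only where $\mu<-M$.** We have $|\mu_x(x)-\mu_x(x')|\le D|x-x'|^{1/2}$ for all real $x,x'$. Let $p=|\mu_x(x)|$, and move uphill from $x$ by the distance $d=(p/2D)^2$. This gives
$$M-\mu(x)\ge pd-Dd^{3/2}=\frac{p^3}{8D^2}.$$
Consequently,
$$\mu(t,x)\ge-M\quad\Longrightarrow\quad|\mu_x(t,x)|\le3C_0\tau^{-3/5}\le\tfrac34\sigma. \tag{5.2}$$

**Step 2. The estimate holds at one time.** Choose $t_1\in[\tau/2,\tau]$ with $J(t_1)\le2D^2/\tau$. On $\Omega=\{\mu(t_1)<-M\}$ we have $\rho\le e^w\le e^{-M/2}<a$. In particular $\Omega\ne\mathbb T$. Since $f'(\rho)\ge1/\rho$,
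$$\int_\Omega|\mu_{xxxx}|=\int_\Omega|\rho_t|\le\Big(J(t_1)\int_\Omega\rho\Big)^{1/2}\le1.$$
Apply Lemma 6 on each component of $\Omega$, using (5.2) at its endpoints. Together with (5.2) outside $\Omega$, this gives
$$\|\mu_x(t_1)\|_\infty\le C_1\tau^{-3/5}. \tag{5.3}$$

**Step 3. Propagation in time.** Define
$$F_\pm(t,X)=\mp\int_{\mathbb R}\mu_x(t,X\pm y/\sigma)\,\Psi''(y)\,dy,\qquad N(t)=\max_{\pm,\,X}F_\pm(t,X).$$
Since $\int\Psi''=1$,
$$|F_\pm(t,X)\pm\mu_x(t,X)|\le CD\sigma^{-1/2}\le C\varepsilon\sigma,\qquad \big|N(t)-\|\mu_x(t)\|_\infty\big|\le C\varepsilon\sigma. \tag{5.4}$$

**Claim.** *If $t\in[\tau/2,\tau]$ and $N(t)=F_\pm(t,X)\in[\sigma,(1+\varepsilon)\sigma]$, then*
$$\partial_tF_\pm(t,X)\le C_2\,\varepsilon^2\sigma^{-1}J(t). \tag{5.5}$$

Assume the claim for now. Fix $A\ge\max(4C_0,2C_1)$ with $A^2>C_2C_0^2$. By (5.3) and (5.4), $N(t_1)<\sigma$.

The function $N$ is Lipschitz. At each point of differentiability, $N'$ equals $\partial_tF_\pm$ at any maximizer. Suppose $N$ reaches $(1+\varepsilon)\sigma$ in $[t_1,\tau]$. Then there is a time interval on which $N$ stays in $[\sigma,(1+\varepsilon)\sigma]$ and passes from the lower endpoint to the upper one. Integrating (5.5) over this interval gives
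$$\varepsilon\sigma\le C_2\varepsilon^2\sigma^{-1}D^2.$$
This is the inequality $A^2\le C_2C_0^2$, a contradiction. Hence $N(\tau)<(1+\varepsilon)\sigma$, and (5.4) gives $\|\mu_x(\tau)\|_\infty\le2\sigma$.

It remains to prove the claim. The reflection $x\mapsto-x$ preserves the equation and exchanges $F_+$ and $F_-$, so we treat only $F_+$.

**Step 4. Rescaling at the maximum.** Write $x=X+y/\sigma$ and define
$$m(y)=\mu(t,x),\quad r(y)=\rho(t,x),\quad r_0=r(0),\quad B(y)=r_0f'(r(y)),\quad j=\big(r_0\sigma^{-7}J(t)\big)^{1/2}.$$
The functions $m,r,B$ have period $2\pi\sigma$, and $m''''=-\sigma^{-4}\rho_t$. Integrating over one period,
$$\int B\,(m'''')^2\,dy=j^2,\qquad \int(m'')^2\,dy\le\varepsilon^2. \tag{5.6}$$
By (5.4), (5.6) and the assumption on $N(t)$,
$$|m'|\le1+C\varepsilon,\qquad |m'(y)+1|\le C\varepsilon(1+|y|)^{1/2}. \tag{5.7}$$
Since $X$ is a maximum point, $\partial_XF_+=0$. That is,
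$$\int_{\mathbb R}m''\Psi''\,dy=0. \tag{5.8}$$

By (5.7) and (5.2), $m(0)<-M$. For $|y|\le Y$ it follows that $\log r\le-M+2Y+\|V\|_\infty\le-M/2$. So $r\le\varepsilon$ on $[-Y,Y]$.

Now $B(0)=1+r_0^2$. Differentiating $f(r)=m-V$ gives
$$(\log B)'=\frac{r^2-1}{(r^2+1)^2}\,\Big(m'-\frac{V_x}\sigma\Big).$$
The fraction has modulus at most $1$ everywhere, and equals $-1+O(\varepsilon^2)$ on $[-Y,Y]$. Using (5.7) and $\varepsilon Y^{3/2}=\varepsilon^{1/4}$, we obtain
$$|\log B(y)|\le1+\tfrac65|y|\quad(y\in\mathbb R),\qquad |B(y)e^{-y}-1|\le C\varepsilon(1+|y|)^{3/2}\le\tfrac12\quad(|y|\le Y). \tag{5.9}$$

**Step 5. The time derivative.** We have $w_t=f'(\rho)\rho_t=-\sigma^4r_0^{-1}Bm''''$. Integrating by parts and using $\Psi'''=-e^{-y}\Psi$,
$$\partial_tF_+=\frac{\sigma^5}{r_0}\int_{\mathbb R}Be^{-y}\Psi\,m''''\,dy-\int_{\mathbb R}V_{xt}\Psi''\,dy.$$

Since $V_{xt}=\kappa H\rho_t$, its $L^2(dy)$ norm over a period is at most $\kappa(\sigma J)^{1/2}$. The last integral is therefore bounded in modulus by
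$$C(\sigma J)^{1/2}=C\sigma^4r_0^{-1/2}j\le C\,\frac{\sigma^5}{r_0}\,\varepsilon j.$$

Next put $\phi=(Be^{-y}-\mathbf 1_{\{y\le Y\}})\Psi$. By (5.9) and Lemma 5,
$$|\phi|B^{-1/2}\le\begin{cases}C\varepsilon(1+|y|)^{3/2}e^{-y/2}|\Psi(y)|,&|y|\le Y,\\ Ce^{-3|y|/10},&|y|>Y.\end{cases}$$
Both bounds are at most $C\varepsilon e^{-|y|/4}$. Apply the Cauchy–Schwarz inequality and (5.6) on each unit interval, and sum. This gives $\int|\phi\,m''''|\le C\varepsilon j$. Hence
$$r_0\sigma^{-5}\partial_tF_+\le\int_{-\infty}^Y\Psi m''''\,dy+C\varepsilon j. \tag{5.10}$$

Now integrate by parts twice and use the cancellation (5.8):
$$\int_{-\infty}^Y\Psi m''''\,dy=\Psi(Y)m'''(Y)-\Psi'(Y)m''(Y)-\int_Y^\infty\Psi''m''\,dy. \tag{5.11}$$
By Lemma 5 and (5.6), the last integral is $O(e^{-9Y/10})$.

**Step 6. The sign of the boundary term.** By (5.7), $m'=-1+O(\varepsilon^{3/4})$ on $[0,Y]$. Let $Y+R$ be the first point to the right of $Y$ at which $m$ returns to the value $m(Y)$. Periodicity gives $R\le2\pi\sigma$. The derivative $m'$ vanishes somewhere in between, so (5.6) gives $\frac12\le\varepsilon R^{1/2}$. Thus $Y/R\le4\varepsilon^{3/2}$.

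On $[Y,Y+R]$ we have $m\le m(Y)\le m(0)-\frac34Y$. Therefore
$$\log(r/r_0)\le f(r)-f(r_0)+1\le-\tfrac34Y+2\|V\|_\infty+1\le-\tfrac12Y.$$
So $B\ge r_0/r\ge e^{Y/2}$ on this interval. By (5.6),
$$Q:=\int_Y^{Y+R}|m''''|\le R^{1/2}e^{-Y/4}j.$$
Apply Lemma 6 on $[Y,Y+R]$, with $p=-1+O(\varepsilon^{3/4})$ and $|q|\le1+C\varepsilon$. It gives
$$m''(Y)\ge\frac3{2R}-CRQ,\qquad |m'''(Y)|\le\frac C{R^2}+CQ.$$
We also have $\frac23\le\Psi'(Y)\le2$ and $|\Psi(Y)|\le2Y$. Inserting these bounds into (5.11),
$$\int_{-\infty}^Y\Psi m''''\,dy\le-\frac1R+\frac{CY}{R^2}+CR^{3/2}e^{-Y/4}j+Ce^{-9Y/10}\le-\frac1{8\pi\sigma}+\varepsilon j.$$
The last inequality uses the smallness of $Y/R$, the bound $R\le2\pi\sigma$, and the fact that $e^{-Y/4}$ decays faster than any power of $\tau$.

By (5.10) and Young's inequality,
$$r_0\sigma^{-5}\partial_tF_+\le-\frac1{8\pi\sigma}+C\varepsilon j\le C_2\sigma\varepsilon^2j^2=C_2\,r_0\sigma^{-6}\varepsilon^2J.$$
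The factor $r_0$ cancels, and (5.5) follows. ∎

Since $(\rho^{-1}+\rho)\rho_x=\mu_x-V_x$, Proposition 7 and Lemma 4 give (1.3). In particular $|(\log\rho)_x|\le C\tau^{-3/5}$. As $\rho(t,\cdot)$ takes the value $a$, the lower bound in (1.4) follows. This completes the proof of (b).

## 6. Optimality

Suppose $\rho^0$ has an atom of mass $\beta>0$, say at $0$. Fix $\chi\in C_c^\infty(-1,1)$ with $0\le\chi\le1$ and $\chi(0)=1$. Test the identity $\rho^0=\rho(t)+(u^0-u(t))_{xx}$ against $\chi(x/\ell)$, where $0<\ell\le1$. This gives
$$\beta\le2\ell\max\rho(t)+C\ell^{-3/2}\|u(t)-u^0\|.$$
Take $\ell=\lambda t^{1/5}$ with $\lambda$ fixed and $t$ small, and use (b).

* For small $\lambda$, the first term is at most $\beta/2$. Hence $\|u(t)-u^0\|\ge ct^{3/10}$.
* For large $\lambda$, the second term is at most $\beta/2$. Hence $\max\rho(t)\ge ct^{-1/5}$.

Next fix $\lambda$ large. For small $t$, the monotonicity of $e^{-\omega t}\|u_t\|$ gives
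$$t^{3/10}\le(c\lambda^{3/10}-C)t^{3/10}\le\|u(\lambda t)-u(t)\|\le e^\omega\lambda t\,\|u_t(t)\|.$$
This is the lower bound for $u_t$.

Let $P=\max\rho(t)$, which exceeds $2a$ for small $t$. By the mass constraint, $\rho$ takes the value $P/2$ within distance $4\pi a/P$ of a maximum point. Since $f(P)-f(P/2)\ge3P^2/8$,
$$\|w_x(t)\|_\infty\ge\frac{3P^3}{32\pi a}\ge ct^{-3/5}.$$

Finally let $\rho^0=2\pi a\delta_0$, and put $I(t)=\int(1-\cos x)\rho(t,x)\,dx$. Then $I(0^+)=0$. The bound $\rho\le Ct^{-1/5}$ forces at least half of the mass to lie at distance at least $ct^{1/5}$ from $0$. So $I(t)\ge ct^{2/5}$. On the other hand,
$$I'(t)=\int\mu\cos x\,dx\le2\pi\|\mu(t)\|_\infty.$$
Therefore $\limsup_{t\downarrow0}t^{3/5}\|\mu(t)\|_\infty>0$.

By Lemma 4, both $\|V\|_\infty$ and the positive part of $w$ are $o(t^{-3/5})$. Hence $\min w(t_n)\le-ct_n^{-3/5}$ along a sequence $t_n\downarrow0$. Since $\log\rho\le w$, this proves (c). ∎

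## 7. Convergence to equilibrium

We use the following form of the Łojasiewicz–Simon inequality [FM, Theorem 2].

> Let $\mathcal X\subset\tilde{\mathcal X}\subset\mathcal X^*$ be continuous embeddings of Banach spaces, with $\langle v,v\rangle\ne0$ for $0\ne v\in\mathcal X$. Let $E$ be $C^2$ on an open set $\mathcal U\subset\mathcal X$, with real analytic gradient $\mathcal G:\mathcal U\to\tilde{\mathcal X}$. Suppose that $\mathcal G(u_\infty)=0$ and that $\mathcal G'(u_\infty):\mathcal X\to\tilde{\mathcal X}$ is Fredholm of index zero. Then there are $Z>0$ and $\theta\in[\frac12,1)$ such that $\|\mathcal G(v)\|_{\tilde{\mathcal X}}\ge Z|E(v)-E(u_\infty)|^\theta$ for all $v$ near $u_\infty$ in $\mathcal X$.

Take $\mathcal X=H^3_0$, $\tilde{\mathcal X}=H^{-1}_0$, $\mathcal U=\{\min\rho>0\}$ and $\mathcal G(u)=\mu_{xx}$. Both $E$ and $\mathcal G$ are analytic on $\mathcal U$, because $H^1$ is a Banach algebra.

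For $t\ge1$, Lemma 4 bounds $w$ in $H^2$. So the orbit is bounded in $H^4$, and $\rho$ is bounded away from $0$. The energy decreases to a finite limit $E_\infty$, and $\int_1^\infty\|u_t\|^2<\infty$. Hence there are $t_n\to\infty$ such that $u_t(t_n)\to0$ in $L^2$ and $u(t_n)\to u_\infty\in\mathcal R$ in $H^3$. Then $\mathcal G(u_\infty)=0$ and $E(u_\infty)=E_\infty$.

With $b=f'((u_\infty)_{xx}+a)$,
$$\mathcal G'(u_\infty)z=(bz_{xx})_{xx}-\kappa\Lambda^3z.$$
The first term is an isomorphism $H^3_0\to H^{-1}_0$. Indeed, for $\eta\in H^1$ the equation $(bz_{xx})_{xx}=\eta_{xx}$ means $z_{xx}=(\eta+c)/b$, and exactly one constant $c$ makes the right side have zero average. The second term is compact. So the quoted theorem applies.

By interpolation with the $H^4$ bound, there is $\delta>0$ such that
$$\|u_t(t)\|\ge Z\,(E(u(t))-E_\infty)^\theta\qquad\text{whenever }t\ge1\text{ and }\|u(t)-u_\infty\|<\delta.$$
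If $E(u(t))=E_\infty$ at some time, the solution is stationary afterwards. Otherwise, as long as $\|u(t)-u_\infty\|<\delta$,
$$-\tfrac d{dt}(E(u)-E_\infty)^{1-\theta}\ge(1-\theta)Z\|u_t\|.$$
For large $n$,
$$\|u(t_n)-u_\infty\|+\frac{(E(u(t_n))-E_\infty)^{1-\theta}}{(1-\theta)Z}<\delta.$$
So the orbit never leaves the $\delta$-ball after time $t_n$, and it has finite length in $L^2$. Thus $u(t)\to u_\infty$ in $L^2$. By interpolation it converges in every $H^s$ with $s<4$, and hence in $C^3$.

Finally,
$$E(s\cos x)-E(0)=\frac\pi2\Big(a+\frac1a-\kappa\Big)s^2+O(s^3).$$
If $\kappa>a+1/a$, this is negative for small $s\ne0$. For the datum $u^0=s\cos x$ we then have $E(u_\infty)\le E(u^0)<E(0)$, so $u_\infty\ne0$. This proves (e) and completes the proof of Theorem 1. ∎
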